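\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vector bundles on elliptic principal bundles]
{A short proof of the moduli theorem for vector bundles on
elliptic principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to S$ be a principal bundle whose fibre is an elliptic curve $E$.
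Br\^inz\u anescu, Halanay and Trautmann showed that $S\times\Sym^n(E)$
corepresents, and locally represents, the moduli functor of relatively
semistable vector bundles of rank $n$ and degree $0$ on $X$. We give a short
proof based on two exact sequences. Beyond basic facts on curves, it uses only
Grauert's theorem on direct images and the Weierstrass preparation and
division theorems.
\end{abstract}

\keywords{Non-K\"ahler elliptic principal bundles, semistable vector bundles,
spectral covers, moduli spaces}
\subjclass{14J60, 32L05, 14D22, 14H60}
\maketitle

\section{Introduction}

Semistable vector bundles of rank $n$ and degree $0$ on an elliptic curve $E$
are classified up to S-equivalence by $\Sym^n(E)$, see \cite{At}, \cite{Tu},
\cite{HP}. For projective elliptic fibrations this leads to the spectral cover
construction (see for example \cite{FMW}, \cite{HM}, \cite{BBHM}), which was
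carried over to non-K\"ahler elliptic surfaces in \cite{BM}. Br\^inz\u anescu,
Halanay and Trautmann \cite{BHT} considered elliptic principal bundles
$X\to S$ over compact complex manifolds of any dimension, with non-zero Leray
differential $\delta:H^1(E,\bC)\to H^2(S,\bC)$. Their main result,
\cite[Th.~5]{BHT}, says that the spectral cover makes $S\times\Sym^n(E)$ a
coarse moduli space for relatively semistable bundles, and that this space
represents the moduli functor locally over $S$. The proof works with a twisted
Fourier--Mukai transform to the relative Jacobian. It relies on Atiyah's
classification, on the weak index and base change theorems of \cite{BBHM}, on
a flatness criterion of Douady, and on the relative Douady space and its
comparison with the space of cycles.

In this note we prove the theorem without these results. The transform of a
family of bundles is the cokernel of an $n\times n$ matrix, so the spectral
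cover has one local equation, the determinant. One induction on the rank makes
this matrix triangular on each fibre. This gives both the Jordan--H\"older
factors of the bundle and the divisor of the determinant. In the other
direction, a family with prescribed spectral cover is obtained as the kernel
of an evaluation map. All gluing over $S$ is checked on points.

The two constructions are known for algebraic curves of genus one. Friedman,
Morgan and Witten \cite[Th.~1.2]{FMW} classify a bundle $V$ by the determinant
of $H^0(V(o))\otimes\cO_E\to V(o)$, where $o$ is the origin. Friedman and
Morgan \cite[\S1.2]{FM} identify the cokernel of this map with the
Fourier--Mukai transform and note that its divisor is additive. Our matrix is
the dual form of theirs, and locating a line subbundle at a point where such a
map degenerates is a classical device. The kernel of the evaluation map of a
torsion sheaf is used by Burban and Kreussler \cite[proof of Th.~2.21]{BK} in
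their proof of a theorem of Teodorescu. Our contribution is to show how little
of this theory is needed. In \cite{FMW} the non-vanishing of the determinant
is proved first, by estimating sections along Harder--Narasimhan filtrations,
whereas here it follows from the induction. We also do without the inversion
theorems of \cite{FM} and \cite{BK}. No result of these papers is assumed
below.

The second section lists the standard facts that we use. In the third section
we pass from families of bundles on $E$ to families of divisors, and in the
fourth we go back. In the fifth section we deduce the moduli theorem, see
Theorem~\ref{main}. It holds over any reduced complex space $S$, with no
condition on $\delta$.

\section{Line bundles and divisors on the elliptic fibre}

Throughout, $E$ is an elliptic curve with origin $o$, $n\geq1$ is an integer,
and $T$ is a \emph{reduced} complex space. We write $q:T\times E\to T$ for the
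projection, and a subscript $t$ denotes restriction to the fibre over $t\in T$.
Recall that a morphism from a reduced space to any complex space is determined
by its values at points.

For $y\in E$ let $[y]$ be the corresponding divisor and put
$$L_y:=\cO_E([o]-[y]).$$
By Abel's theorem, $y\mapsto L_y$ is a bijection $E\to\Pic^0(E)$, and $L_y$ is
isomorphic to its pull back under any translation. By Riemann--Roch,
$h^0(V)-h^1(V)=\deg V$ for every vector bundle $V$ on $E$.

A bundle of degree $0$ is semistable if it has no subbundle of positive
degree. This property passes to extensions and to quotients by subbundles of
degree $0$. Such a bundle has a filtration with stable quotients of degree
$0$. These quotients, its Jordan--H\"older factors, are unique up to order,
see \cite[Prop.~1.5.2]{HL}. Two bundles are S-equivalent if they have the same
factors.

We use Grauert's theorem in the following special case, see \cite{Gr} or
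\cite[Ch.~III, Th.~4.12]{BS}.

\begin{Th}\label{grauert}
Let $B$ be a reduced complex space, $p:B\times E\to B$ the projection, and
$\cG$ a vector bundle on $B\times E$ with $h^1(\cG_b)=m$ for all $b\in B$.
Then $R^1p_*\cG$ is locally free of rank $m$, and the natural map from its
fibre at $b$ to $H^1(E,\cG_b)$ is bijective for all $b$.
\end{Th}

In this situation $R^1p_*\cG$ commutes with every base change $B'\to B$ with
$B'$ reduced. Indeed, the base change homomorphism is a map of vector bundles
which is bijective on fibres.

The points of $\Sym^n(E)$ are the effective divisors of degree $n$. We recall
the usual charts of this manifold. Choose disjoint coordinate discs
$(B_j,z_j)$ in $E$ and positive integers $m_j$ with sum $n$. A divisor having
degree $m_j$ in each $B_j$ is given by monic polynomials $w_j(z_j)$ of degree
$m_j$, and the coefficients of the $w_j$ are its coordinates.

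\begin{Def}
A \emph{relative divisor} of degree $n$ over $T$ is a closed complex subspace
$D\subset T\times E$ which is locally defined by one equation and whose fibres
$D_t$ are finite of length $n$.
\end{Def}

The following lemma is standard.

\begin{Lm}\label{div}
(i) Sending $D$ to the map $t\mapsto D_t$ gives a bijection between relative
divisors of degree $n$ over $T$ and holomorphic maps $T\to\Sym^n(E)$.

(ii) The sheaf $q_*\cO_D$ is locally free of rank $n$, with fibres
$H^0(\cO_{D_t})$. In particular $D$ is flat over $T$.
\end{Lm}

\begin{proof}
Let $D_{t_0}=\sum m_j[y_j]$ with distinct $y_j$. By the preparation theorem
there are a neighbourhood $T'$ of $t_0$ and arbitrarily small disjoint discs
$B_j\ni y_j$ such that $D$ is defined in $T'\times B_j$ by a monic polynomial
$w_j\in\cO(T')[z_j]$ of degree $m_j$ with all its roots in $B_j$. Since
$\sum m_j=n$, the space $D$ has no other points over $T'$. So the coordinates
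of $D_t$ are the values at $t$ of the coefficients of the $w_j$. Hence
$t\mapsto D_t$ is holomorphic. As $T$ is reduced, this map determines the
$w_j$, and therefore $D$.

Conversely, the coordinates of a holomorphic map $T\to\Sym^n(E)$ give such
polynomials locally on $T$. The relative divisors which they define agree on
overlaps by the uniqueness just shown. This proves (i). By the division
theorem, $q_*\cO_D|_{T'}=\bigoplus_j\cO_{T'}[z_j]/(w_j)$, which gives (ii).
\end{proof}

\section{The Fourier--Mukai transform as a square matrix}

In this section we compute the spectral cover on a product. A \emph{family}
over $T$ will be a vector bundle $\cF$ of rank $n$ on $T\times E$ such that
every $\cF_t$ is semistable of degree $0$. We write $\cF(\pm o)$ for its twist
by the divisor $\pm(T\times\{o\})$. Consider the projections
$$p,\,r:T\times E\times E\to T\times E,\qquad
p(t,y,x)=(t,y),\quad r(t,y,x)=(t,x),$$
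and the divisor $\Delta=\{x=y\}$.

\begin{Def}\label{cover}
The \emph{transform} of a family $\cF$ is the sheaf
$$\Phi^1(\cF):=R^1p_*\bigl(r^*(\cF(-o))\otimes\cO(\Delta)\bigr).$$
The \emph{spectral cover} $C(\cF)\subset T\times E$ is the subspace defined by
the Fitting ideal $\Fitt_0\Phi^1(\cF)$.
\end{Def}

All we need to know about $\Fitt_0$ is that for the cokernel of a square
matrix it is generated by the determinant.

\begin{Pro}\label{matrix}
For every family $\cF$ there are a vector bundle $\cH_\cF$ of rank $n$ on
$T\times E$ and an exact sequence
\begin{equation}\label{pres}
\cF(-o)\xrightarrow{\ \partial_\cF\ }\cH_\cF\longrightarrow
\Phi^1(\cF)\longrightarrow0,
\end{equation}
functorial in $\cF$. The restriction of $\partial_\cF$ to $\{t\}\times E$ is
$\partial_{\cF_t}$. If $T$ is a point, then
$\cH_\cF=H^1(E,\cF(-o))\otimes\cO_E$.
\end{Pro}

\begin{proof}
Put $\cG=\cF(-o)$. The normal bundle of the diagonal in $E\times E$ is the
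tangent bundle of $E$, which is trivial. Fixing a trivialization, we get an
exact sequence
\begin{equation}\label{diag}
0\to r^*\cG\to r^*\cG\otimes\cO(\Delta)\to r^*\cG|_\Delta\to0 .
\end{equation}
The maps $p$ and $r$ restrict to the same isomorphism $\Delta\to T\times E$.
So the last term has direct image $\cG$ under $p$, and no higher direct
images. The long exact sequence of \eqref{diag} now gives \eqref{pres} with
$\cH_\cF:=R^1p_*r^*\cG$.

On the fibre of $p$ over $(t,y)$ the bundle $r^*\cG$ is $\cF_t(-o)$. It has
$h^0=0$ by semistability, hence $h^1=n$. By Theorem~\ref{grauert}, $\cH_\cF$
is locally free of rank $n$ and restricts to $\cH_{\cF_t}$ on $\{t\}\times E$.
Since \eqref{diag} restricts to the corresponding sequence for $\cF_t$, the
connecting homomorphism $\partial_\cF$ restricts to $\partial_{\cF_t}$. The
last assertion is base change along $E\to\{\mathrm{point}\}$.
\end{proof}

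The next proposition is the main step.

\begin{Pro}\label{fibre}
Let $V$ be a semistable bundle of rank $n$ and degree $0$ on $E$. Then its
Jordan--H\"older factors are line bundles $L_{y_1},\dots,L_{y_n}$, and
$\det\partial_V$ is non-zero with divisor
$$c(V):=[y_1]+\dots+[y_n].$$
\end{Pro}

\begin{proof}
On the fibre of $p$ over $z\in E$ the middle term of \eqref{diag} is
$V\otimes L_z^{-1}$. So \eqref{pres} and Theorem~\ref{grauert} with $m=0$ show:
\begin{itemize}
\item[$(*)$] if $h^1(V\otimes L_z^{-1})=0$ for all $z$ in an open set
$W\subset E$, then $\partial_V$ is surjective over $W$.
\end{itemize}

Let $n=1$, so that $V=L_y$ for some $y$. A non-trivial line bundle of degree
$0$ has $h^0=h^1=0$, so $(*)$ applies to $W=E\setminus\{y\}$. Hence
$\partial_V:\cO_E(-[y])\to\cO_E$ is non-zero. As $h^0(\cO_E([y]))=1$, its
divisor is $[y]$.

Let $n>1$. The source and the target of $\partial_V$ have the same rank, but
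their degrees are $-n$ and $0$. So $\partial_V$ is not surjective. By $(*)$
with $W=E$ there is a point $y$ with
$$h^0(V\otimes L_y^{-1})=h^1(V\otimes L_y^{-1})\neq0,$$
that is, a non-zero map $L_y\to V$. This map vanishes nowhere, for otherwise
its image would lie in a line subbundle of positive degree. Thus $V'=V/L_y$ is
a semistable bundle of rank $n-1$ and degree $0$. Since $H^0(V'(-o))=0$, we
obtain a commutative diagram with exact rows
$$\begin{CD}
0 @>>> L_y(-o) @>>> V(-o) @>>> V'(-o) @>>> 0\\
@. @VV{\partial_{L_y}}V @VV{\partial_V}V @VV{\partial_{V'}}V @.\\
0 @>>> \cH_{L_y} @>>> \cH_V @>>> \cH_{V'} @>>> 0.
\end{CD}$$
Therefore $\det\partial_V=\partial_{L_y}\cdot\det\partial_{V'}$, and both
assertions follow by induction.
\end{proof}

By its definition, $c(V)$ is a complete invariant of the S-equivalence class
of $V$.

\begin{Co}\label{forward}
For every family $\cF$ over $T$ the spectral cover $C(\cF)$ is a relative
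divisor of degree $n$, with fibres $C(\cF)_t=c(\cF_t)$.
\end{Co}

\begin{proof}
By Proposition~\ref{matrix}, $C(\cF)$ is the zero space of $\det\partial_\cF$,
and this section restricts to $\det\partial_{\cF_t}$ over $t$. Now apply
Proposition~\ref{fibre}.
\end{proof}

\begin{Rk}\label{wit}
It follows that $\partial_\cF$ is injective. Also $p_*r^*\cG=0$, because
$r^*\cG$ has no non-zero sections on the fibres of $p$ and the spaces are
reduced. So the middle term of \eqref{diag} has direct image zero. In the
terminology of \cite{BHT}, $\cF$ is WIT$_1$.
\end{Rk}

\section{The vector bundle of a relative divisor}

We now show that every relative divisor is a spectral cover.

\begin{Pro}\label{back}
Let $D$ be a relative divisor of degree $n$ over $T$, and define $\cK_D$ by
the exact sequence
\begin{equation}\label{kernel}
0\longrightarrow\cK_D\longrightarrow q^*q_*\cO_D
\xrightarrow{\ \mathrm{ev}\ }\cO_D\longrightarrow0 .
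\end{equation}
Then $\cF:=\cK_D(o)$ is a family over $T$, and $c(\cF_t)=D_t$ for all
$t\in T$.
\end{Pro}

\begin{proof}
The evaluation map is surjective because it sends $1$ to $1$. By
Lemma~\ref{div}(ii), $q^*q_*\cO_D$ is a vector bundle of rank $n$ and its
section $1$ vanishes nowhere. Near a point of $T\times E$ complete $e_1=1$ to
a frame $e_1,\dots,e_n$. After subtracting multiples of $e_1$ we may assume
that $\mathrm{ev}(e_i)=0$ for $i\geq2$. Let $w$ be a local equation of $D$. It
is not a zero divisor, since $D$ is nowhere dense in the reduced space
$T\times E$. Hence $we_1,e_2,\dots,e_n$ is a local basis of $\cK_D$. The same
description holds on each fibre, so this basis restricts to a basis of
$\cK_{D_t}$. Thus $\cK_D$ is a vector bundle of rank $n$ with
$(\cK_D)_t=\cK_{D_t}$, and we may assume that $T$ is a point.

Let $D=[y_1]+\dots+[y_n]$ and $D'=D-[y_1]$. The sequence
$0\to\cO_{[y_1]}\to\cO_D\to\cO_{D'}\to0$ is exact on global sections, and the
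evaluation maps of its three terms are surjective. The snake lemma gives
$$0\to\cO_E(-[y_1])\to\cK_D\to\cK_{D'}\to0,$$
where $\cK_{D'}=0$ if $D'=0$. By induction, $\cK_D(o)$ is a successive
extension of $L_{y_1},\dots,L_{y_n}$. So it is semistable of degree $0$, and
$c(\cK_D(o))=D$.
\end{proof}

\section{The spectral cover and the moduli of vector bundles on $X$}

Let now $X\to S$ be a holomorphic principal $E$-bundle over a reduced complex
space. For a reduced space $f:T\to S$ over $S$ put $X_T=X\times_ST$.

\begin{Def}
Consider the vector bundles of rank $n$ on $X_T$ which are semistable of
degree $0$ on every fibre of $X_T\to T$. Call two of them equivalent if they
are S-equivalent on every fibre, and let $\cM_X(n,0)_r(T)$ be the set of
equivalence classes. Pull back makes $\cM_X(n,0)_r$ a contravariant functor on
reduced complex spaces over $S$. Its value at a point $s\in S$ is denoted by
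$M_{X_s}(n,0)$.
\end{Def}

A local trivialization of $X$ identifies a fibre $X_s$ with $E$, and two such
identifications differ by a translation. Translations do not change the
$L_y$. So for a semistable bundle $V$ of rank $n$ and degree $0$ on $X_s$, the
divisor $c(V)\in\Sym^n(E)$ is independent of the trivialization.

Let $\cF$ represent an element of $\cM_X(n,0)_r(T)$. Trivialize $X$ over an
open covering $\{S_i\}$ of $S$. Over $T_i=f^{-1}(S_i)$ the bundle $\cF$
becomes a family $\cF_i$ on $T_i\times E$. By Corollary~\ref{forward},
$C(\cF_i)$ is a relative divisor whose fibres $c(\cF_t)$ do not depend on $i$.
By Lemma~\ref{div} the $C(\cF_i)$ glue to a relative divisor
$C(\cF)\subset T\times E$, flat over $T$, and the corresponding map
\begin{equation}\label{gamma}
\gamma(T)(\cF):T\to S\times\Sym^n(E),\qquad
t\mapsto\bigl(f(t),\,c(\cF_t)\bigr),
\end{equation}
is holomorphic. The subspace $C(\cF)$ is the spectral cover of \cite{BHT}.
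Indeed, the $\Phi^1(\cF_i)$ are by definition the local components of the
twisted transform used there, and its Fitting ideal is defined on these
components.

We can now prove the theorem. The statement of \cite[Th.~5]{BHT} is the case
where $S$ is a compact manifold and $\delta\neq0$.

\begin{Th}\label{main}
Let $X\to S$ be an elliptic principal bundle with fibre $E$ over a reduced
complex space $S$, and put $Y=S\times\Sym^n(E)$. The spectral cover defines a
natural transformation
$$\gamma:\cM_X(n,0)_r\to\Hom_S(-,Y),$$
and the following hold.

(i) $Y$ corepresents $\cM_X(n,0)_r$ through $\gamma$. That is, for every
complex space $N$ over $S$ and every natural transformation
$\sigma:\cM_X(n,0)_r\to\Hom_S(-,N)$ there is a unique $S$-morphism
$\nu:Y\to N$ with $\sigma=\nu_*\circ\gamma$.

(ii) For every $s\in S$, $\gamma$ gives a bijection
$M_{X_s}(n,0)\to\Sym^n(E)$.

(iii) For every reduced complex space $T$ over $S$, $\gamma(T)$ is injective.

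(iv) $Y$ represents $\cM_X(n,0)_r$ locally. That is, if $X$ is trivial over an
open set $U\subset S$, then $\gamma(T)$ is bijective for every reduced complex
space $T$ over $U$.
\end{Th}

\begin{proof}
Formula \eqref{gamma} is compatible with pull back. It also shows that two
bundles give the same map if and only if they are S-equivalent on every fibre.
So $\gamma$ is a well-defined natural transformation, and (iii) holds.

In the situation of (iv) we have $X_T\simeq T\times E$. By Lemma~\ref{div}(i)
an $S$-morphism $T\to Y$ has the form $t\mapsto(f(t),D_t)$ for a relative
divisor $D$. By Proposition~\ref{back} it is the image of $\cK_D(o)$ under
$\gamma(T)$. Together with (iii) this proves (iv), and (ii) is the case
$T=\{s\}$.

To prove (i), let $\sigma$ be given. By (ii) there is exactly one map of sets
$\nu:Y\to N$ with $\sigma(\{s\})=\nu\circ\gamma(\{s\})$ for all $s\in S$. As
$Y$ is reduced, this proves uniqueness. Naturality for the inclusions of the
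points of $T$ gives
\begin{equation}\label{factor}
\sigma(T)(\cF)=\nu\circ\gamma(T)(\cF)
\end{equation}
as maps of sets, for all $T$ and $\cF$. Now let $X$ be trivial over $U$ and
take $T=U\times\Sym^n(E)$. By (iv) there is an $\cF$ for which
$\gamma(T)(\cF)$ is the inclusion $T\subset Y$. Then \eqref{factor} says that
$\nu|_T$ is given by the $S$-morphism $\sigma(T)(\cF)$. These open sets cover
the reduced space $Y$, so $\nu$ is an $S$-morphism. Finally, \eqref{factor} is
an equality of morphisms for every $T$, because $T$ is reduced.
\end{proof}

\begin{Rk}
As in \cite{BHT}, the functor is considered on reduced spaces only. This
cannot be avoided in (iv). Two bundles over a double point are equivalent as
soon as they are equivalent over the reduced point, while $S$-morphisms from
the double point to $Y$ also record a tangent vector to $\Sym^n(E)$.
\end{Rk}

\begin{Rk}
In the arXiv version of \cite{BHT}, the inverse of $\gamma(T)$ in (iv) is
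built from the direct sums of line bundles attached to maps $T\to E^n$. This
reaches only those maps $T\to\Sym^n(E)$ which lift to $E^n$. The map
$t\mapsto[\sqrt t\,]+[-\sqrt t\,]$, written in a coordinate at $o$, has no
holomorphic lift near $t=0$. Proposition~\ref{back} needs no lift and covers
such maps too.
\end{Rk}

\end{document}
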